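# Ultra-exponential convergence of monotone SPDEs without a range condition on the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** F.-Y. Wang obtained explicit ultra-exponential convergence rates for monotone SPDEs whose dissipation controls the Cameron–Martin norm of the noise. For the porous medium and $p$-Laplace equations, this hypothesis can hold only in one space dimension. We prove his theorem, with a larger rate, under a weaker hypothesis, and we find the exact range of exponents for which it is then true. The result covers both equations in dimension two for all degenerate exponents, and in higher dimensions for all Sobolev-subcritical ones. It also gives explicit rates under arbitrarily large linear instabilities, which Wang left open. Under his original hypothesis we determine the best possible rate up to an absolute constant.

## 1. Setting and known results

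Let $V\subset H\subset V^*$ be a Gelfand triple with $V$ separable and reflexive, and write $|\cdot|$ for Hilbert norms. Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $E$, and let $Q:E\to H$ be Hilbert–Schmidt. Consider
$$dX_t=b(X_t)\,dt+Q\,dW_t. \tag{1}$$
Fix $r>1$. Throughout, $b:V\to V^*$ is measurable and hemicontinuous, and for some $C_1,C_2>0$,
$$\langle b(v),v\rangle\le C_1-C_2\|v\|_V^{r+1},\qquad \|b(v)\|_{V^*}\le C_1(1+\|v\|_V^r).$$
Under either monotonicity condition below, (1) is well posed and defines a Markov semigroup $P_t$ [KR, LR].

As in [W1, Theorem 2.1], we say that $P_t$ converges *ultra-exponentially with rate* $\lambda>0$ if it has a unique invariant probability measure $\mu$ and
$$\sup_{x\in H}|P_tf(x)-\mu(f)|^2\le C e^{-\lambda t}\operatorname{Var}_\mu(f),\qquad t\ge1,\ f\in L^2(\mu). \tag{UE}$$

Put $\|z\|_Q=\inf\{|w|:Qw=z\}$, with $\inf\emptyset=\infty$. The standard hypothesis is that, for some $\gamma\ge0$ and $\delta,\eta,\theta>0$, all $u\ne v$ in $V$ satisfy, with $z=u-v$,
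$$2\langle b(u)-b(v),z\rangle\le\gamma|z|^2-|z|^{r+1}\max\Big\{\delta,\ \eta\Big(\frac{\|z\|_Q}{|z|}\Big)^\theta\Big\}. \tag{W}$$
We use the notation
$$\kappa=\frac{r+1}{r-1},\quad \nu=\theta+1-r,\quad q=\Big(\frac\eta\delta\Big)^{1/\theta},\quad \Lambda=(\delta q^{r-1})^{\frac2{r+1}},$$
and $B=(\theta/\nu)^{\kappa+1}$ when $\nu>0$.

**Explicit rates.** Wang [W1, Theorem 2.1] assumes $\operatorname{Ker}Q=\{0\}$ and (W) with $\gamma=0$, $\theta\ge2$ and $\theta>r-1$. In our notation, he proves (UE) with
$$\lambda_W=\sup_{t>0}\frac1t\log\frac{2}{\exp(\alpha_Wt^{-\kappa})-1},\qquad \alpha_W=\Big(1+\frac2\theta\Big)B\Big(\frac\kappa\Lambda\Big)^\kappa .$$
Since $e^x-1\ge x$,
$$\lambda_W\le\frac\kappa e\Big(\frac2{\alpha_W}\Big)^{1/\kappa}<\frac\Lambda e\Big(\frac2B\Big)^{1/\kappa}\le\frac2e\Big(\frac\nu\theta\Big)^{\frac{2r}{r+1}}\Lambda . \tag{2}$$
He notes that his argument extends to small $\gamma>0$, and that explicit rates for arbitrary $\gamma>0$ require new techniques.

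**Non-explicit rates.** Under hypotheses of type (W) with $\theta\ge2$ and $\theta>r-1$, Harnack inequalities and ultraboundedness were proved in [W2, L], and uniform exponential ergodicity in [L]. Wang [W3] obtained uniform exponential ergodicity for all $\theta>r-1$ and all $\gamma$, also allowing an additional multiplicative noise.

**Dimension.** All these results require $V\subset\operatorname{Ran}Q$. For the porous medium and $p$-Laplace equations this is impossible in dimension $d\ge2$ (Proposition 7). There the best rate I know of is the algebraic rate $t^{-1/(r-1)}$ for Lipschitz observables [DRRW, L]. The 2026 survey [BT] records the same state of affairs for the $p$-Laplace equation with $p>2$.

## 2. Results

Put $a(z)=|z|/|Q^*z|$. We replace (W) by the following condition: for all $u\neq v$ in $V$ and $z=u-v$, we have $Q^*z\neq0$ and
$$2\langle b(u)-b(v),z\rangle\le\gamma|z|^2-|z|^{r+1}\max\{\delta,\ \eta\,a(z)^\theta\}. \tag{H}$$
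If $z=Qw$, then $|z|^2=\langle w,Q^*z\rangle\le|w||Q^*z|$. Hence $a(z)\le\|z\|_Q/|z|$, so **(W) implies (H) with the same constants**. Condition (H) does not require $V\subset\operatorname{Ran}Q$.

Let $\Phi$ be the standard normal distribution function, and put
$$D(x)=2\Phi(\sqrt x/2)-1,\qquad K(t)=Be^{\gamma t}\Big(\frac{\kappa}{\Lambda t}\Big)^\kappa .$$
Write $\operatorname{osc}f=\sup f-\inf f$, and let $\|\cdot\|_\infty$ be the supremum norm on $H$.

**Theorem 1.** *Assume* (H) *with $\theta>r-1$ and any $\gamma\ge0$.*

*(a) For $t>0$, $x,y\in H$, $k>1$ and bounded Borel $f$,*
$$|P_tf(y)|^k\le e^{\frac{k\Psi}{2(k-1)}}P_t|f|^k(x),\qquad |P_tf(x)-P_tf(y)|\le D(\Psi)\operatorname{osc}f,$$
*where*
$$\Psi=\min\Big\{K(t),\ \frac{\theta^2(2/\eta)^{2/\theta}e^{\gamma t}|x-y|^{2\nu/\theta}}{\nu^{2+2/\theta}\,t^{1+2/\theta}}\Big\}.$$
*In particular, $P_t$ is strong Feller.*

*(b) There is a unique invariant probability measure $\mu$, and $\|P_tf\|_\infty^2\le e^{K(t)}\mu(f^2)$. For every $\tau>0$,* (UE) *holds with*
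$$\lambda=\lambda(\tau):=\frac2\tau\log\frac1{D(K(\tau))}>0,\qquad C=4e^{K(1)+\lambda(1+\tau)}.$$

*(c) In particular,* (UE) *holds with*
$$\lambda=\max\Big\{\frac\Lambda e\Big(\frac{2\pi}B\Big)^{1/\kappa}-\gamma,\ \ \frac\gamma\kappa\exp\Big[-\frac B4\Big(\frac{e\gamma}\Lambda\Big)^\kappa\Big]\Big\}.$$

By (2), the rate in (c) for $\gamma=0$ exceeds $\pi^{1/\kappa}\lambda_W$. Under Wang's own hypothesis, the loss as $\nu/\theta\to0$ can be removed altogether.

**Theorem 2.** *Assume* (W) *with $\gamma=0$ and $\theta>r-1$. Then* (UE) *holds with*
$$\lambda=\Big(1+\frac1r\Big)^2\Big(\frac r4\Big)^{\frac2{r+1}}\Lambda\ >\ \Lambda=\delta^{\frac{2(\theta+1-r)}{\theta(r+1)}}\eta^{\frac{2(r-1)}{\theta(r+1)}} .$$

In both applications in [W1, §§3–4] one has $\theta=r+1$. There (2) gives $\lambda_W=O(r^{-2})\Lambda$ as $r\to\infty$, so the gain is unbounded.

Below the threshold $\theta=r-1$, condition (H) still improves the algebraic rate.

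**Theorem 3.** *Assume* (H) *with $\gamma=0$ and $0<\theta<r-1$. There is a unique invariant probability measure $\mu$, and for bounded Lipschitz $f$ and $t\ge1$,*
$$\|P_tf-\mu(f)\|_\infty\le C\operatorname{Lip}(f)\,t^{-\omega},\qquad \omega=\frac{\theta+2}{2(r-1-\theta)}>\frac1{r-1}.$$
*If $\theta=r-1$, the same conclusion holds for every $\omega>0$.*

### Applications

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain. Let $A=-\Delta$ with Dirichlet conditions, and let $\lambda_1$ be its first eigenvalue. Write $x^{[r]}=|x|^{r-1}x$. We consider two equations:

- **Porous medium:** $H=H^{-1}(\mathcal O)$, $V=L^{r+1}(\mathcal O)$ and $b(u)=\Delta(u^{[r]})+\gamma u/2$.
- **$p$-Laplace,** with $p=r+1$: $H=L^2(\mathcal O)$, $V=W_0^{1,p}(\mathcal O)$ and $b(u)=\operatorname{div}((\nabla u)^{[r]})+\gamma u/2$.

**Corollary 4.** *For either equation, let $Q$ be Hilbert–Schmidt. Suppose that $|Q^*z|\ge\sigma|A^{-\alpha/2}z|_H$ for all $z\in H$, where $\sigma,\alpha>0$.*

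*(a) If $\alpha<\kappa$, Theorem 1 applies for every $\gamma\ge0$, with*
$$\Lambda=\big(2^{2-r}|\mathcal O|^{\frac{1-r}2}\big)^{\frac2{r+1}}\lambda_1^{1-\alpha/\kappa}\sigma^{2/\kappa},\qquad B=\Big(\frac\kappa{\kappa-\alpha}\Big)^{\kappa+1}.$$

*(b) If $\alpha\ge\kappa$ and $\gamma=0$, Theorem 3 applies with $\theta=(r+1)/\alpha$.*

The operator $Q=\sigma A^{-\alpha/2}$ on $E=H$ is Hilbert–Schmidt for $\alpha>d/2$. So (a) applies whenever $d/2<\alpha<\kappa$. This interval is nonempty exactly when
$$(d-2)\,r<d+2.$$
It covers **every $r>1$ (every $p>2$) in dimension two, and $r<5$ ($p<6$) in dimension three**. To my knowledge, the Harnack inequality, ultraboundedness and uniform exponential ergodicity are all new for these equations when $d\ge2$. Part (b) improves the known algebraic rate for such noise in all remaining cases.

### Optimality

**Proposition 5.**

*(a) For every $0<\theta\le r-1$, some equation satisfying* (H) *with $\gamma=0$ fails* (UE) *for every $\lambda>0$. For $\theta<r-1$, the exponent $\omega$ in Theorem 3 cannot be increased.*

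*(b) For all $r,\theta,\delta,\eta$, there is an equation satisfying* (W) *with $\gamma=0$ for which* (UE) *forces $\lambda\le C(r)\Lambda$. Here $C(r)\le12$, and $C(r)\to1$ as $r\downarrow1$.*

*(c) For fixed $r,\theta,\delta,\eta$, there are equations satisfying* (W) *for which* (UE) *forces*
$$\lambda\le\gamma\exp\Big[-\Big(\frac1{8\kappa}-o(1)\Big)\Big(\frac\gamma\Lambda\Big)^\kappa\Big],\qquad\gamma\to\infty.$$

Thus the range $\theta>r-1$ and the power $(\gamma/\Lambda)^\kappa$ in Theorem 1 are optimal. Theorem 2 is optimal up to a factor $12$. Moreover, $1$ is the largest absolute constant $c$ for which the rate $c\Lambda$ is always valid under its hypotheses.

I do not know whether Theorem 2 holds under (H). Nor do I settle (UE) for the two PDEs when $\alpha\ge\kappa$, since the counterexample in (a) is a different equation.

### Methods

We use coupling by change of measure [ATW, W2], preceded by a waiting period as in [W1]. Those couplings push along the difference $z$ of two solutions, which requires $z\in\operatorname{Ran}Q$. We instead shift the noise in the direction $Q^*z/|Q^*z|$. This is the unit-vector feedback of control theory, and its cost is bounded deterministically. The link between estimates on $Q^*$ and smoothing is classical for linear equations; see [LX] for recent linear and semilinear results.

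Theorem 2 uses reflection coupling [LRo], regularized in the spirit of [W3], with a concave distance as in [CW, E].

We use the following standard facts [KR; LR, Chapter 4 and Appendix E]. Equation (1) is unique in law. It remains well posed after adding progressively measurable drift and diffusion coefficients that are bounded and Lipschitz on $H$, with values in $H$ and in the Hilbert–Schmidt operators respectively. Itô's formula holds for the squared $H$-norm of solutions and of their differences.

## 3. The coupling

Assume (H). For two solutions driven by the same noise, $w(s)=e^{-\gamma s}|X_s^x-X_s^y|^2$ satisfies $w'\le-\delta w^{(r+1)/2}$. Hence
$$e^{-\gamma s/2}|X^x_s-X^y_s|\le\ell(s):=\min\Big\{|x-y|,\ \Big(\frac2{\delta(r-1)s}\Big)^{\frac1{r-1}}\Big\}, \tag{3}$$
where $\ell(0)=|x-y|$.

**Lemma 6.** *Assume* (H) *with any $\theta>0$. Fix $x,y\in H$, $t_0\ge0$ and $T,m>0$. Put $t=t_0+T$ and $\Psi=m^2Te^{\gamma t}$. Let $\rho$ be the nonnegative solution of*
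$$\rho'=-c_m\rho^{\frac r{\theta+1}},\qquad\rho(0)=\ell(t_0),\qquad c_m=(\theta+1)\Big(\frac m\theta\Big)^{\frac\theta{\theta+1}}\Big(\frac\eta2\Big)^{\frac1{\theta+1}}.$$
*Then, for bounded Lipschitz $f$ and $k>1$,*
$$|P_tf(y)-P_tf(x)|\le D(\Psi)\operatorname{osc}f+e^{\gamma t/2}\rho(T)\operatorname{Lip}(f), \tag{4}$$
$$|P_tf(y)|\le e^{\frac{\Psi}{2(k-1)}}\big(P_t|f|^k(x)\big)^{1/k}+e^{\gamma t/2}\rho(T)\operatorname{Lip}(f). \tag{5}$$

*Proof.* Let $X=X^x$ and $\varepsilon>0$. On $[0,t]$ solve
$$dY_s=b(Y_s)\,ds+Q(dW_s+\zeta_s\,ds),\qquad Y_0=y,$$
where $Z=X-Y$ and
$$\zeta_s=me^{\gamma s/2}\,\mathbf 1_{\{s>t_0\}}\,\frac{Q^*Z_s}{\max\{|Q^*Z_s|,\varepsilon\}} .$$
The added drift is bounded and Lipschitz in $Y_s$, so this equation is well posed. Also $S:=\int_0^t|\zeta_s|^2ds\le\Psi$.

*Step 1: the distance.* The function $w(s)=e^{-\gamma s}|Z_s|^2$ is absolutely continuous, and $w(t_0)\le\ell(t_0)^2$ by (3). For $s>t_0$,
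$$\langle Q\zeta_s,Z_s\rangle\ge me^{\gamma s/2}\big(|Q^*Z_s|-\varepsilon\big).$$
Write $a=a(Z_s)$, so that $|Q^*Z_s|=|Z_s|/a$. For almost every $s>t_0$ with $Z_s\ne0$, (H) gives
$$w'\le-2w^{1/2}\Big(\frac\eta2a^\theta w^{r/2}+\frac ma\Big)+2m\varepsilon .$$
Apply the arithmetic–geometric mean inequality with weights $\frac1{\theta+1}$ and $\frac\theta{\theta+1}$. The powers of $a$ cancel, and the bracket is at least $c_mw^{r/(2\theta+2)}$. Thus
$$w'\le-F(w)+2m\varepsilon,\qquad F(w)=2c_mw^{\frac12+\frac r{2\theta+2}}.$$
This also holds almost everywhere on $\{Z_s=0\}$, where $w'=0$.

The function $\bar w(s)=\rho(s-t_0)^2$ solves $\bar w'=-F(\bar w)$. Since $F$ is increasing, the derivative of $(w-\bar w)_+$ is at most $2m\varepsilon$ almost everywhere. Therefore
$$|Z_t|^2\le e^{\gamma t}\big(\rho(T)^2+2m\varepsilon T\big)\quad\text{a.s.} \tag{6}$$

*Step 2: the density.* Let $M=-\int_0^t\langle\zeta_s,dW_s\rangle$ and $R=e^{M-S/2}$. Girsanov's theorem and uniqueness in law give $P_tf(y)=\mathbb E[Rf(Y_t)]$.

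Take a standard normal variable $\xi'$ independent of $\mathcal F_t$, and set
$$\xi=\frac{M+\sqrt{\Psi-S}\,\xi'}{\sqrt\Psi},\qquad G=e^{\sqrt\Psi\,\xi-\Psi/2}.$$
For every real $c$,
$$\mathbb Ee^{c\sqrt\Psi\xi}=e^{c^2\Psi/2}\,\mathbb Ee^{cM-c^2S/2}=e^{c^2\Psi/2}.$$
So $\xi$ is standard normal. Moreover $\mathbb E[G\mid\mathcal F_t]=R$. By (6),
$$\big|P_tf(y)-\mathbb E[Gf(X_t)]\big|\le e^{\gamma t/2}\big(\rho(T)^2+2m\varepsilon T\big)^{1/2}\operatorname{Lip}(f).$$
Gaussian integration gives
$$\mathbb EG=1,\qquad \mathbb E(G-1)_+=D(\Psi),\qquad \|G\|_{L^{k/(k-1)}}=e^{\Psi/(2k-2)}.$$
The first two identities imply $|\mathbb E[(G-1)f(X_t)]|\le D(\Psi)\operatorname{osc}f$. The third bounds $|\mathbb E[Gf(X_t)]|$ by Hölder's inequality. Letting $\varepsilon\downarrow0$ proves (4) and (5). ∎

## 4. Proofs of Theorems 1 and 3

### Proof of Theorem 1

(a) We may assume $x\neq y$. Since $\nu>0$, the function $\rho^{\nu/(\theta+1)}$ decreases at constant speed $c_m\nu/(\theta+1)$ until it vanishes. Hence $\rho(T)=0$ for
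$$m=\theta\,\big(2\ell(t_0)^\nu/\eta\big)^{1/\theta}(\nu T)^{-1-1/\theta}.$$
For this choice,
$$m^2T=\theta^2(2/\eta)^{2/\theta}\nu^{-2-2/\theta}\,\ell(t_0)^{2\nu/\theta}\,T^{-1-2/\theta}. \tag{7}$$
The Lipschitz terms in (4) and (5) vanish. Both inequalities then extend to bounded Borel $f$: approximate $f$ in $L^k(P_t(x,\cdot)+P_t(y,\cdot))$ by Lipschitz functions with values in $[\inf f,\sup f]$.

Taking $t_0=0$ gives the second expression in the minimum defining $\Psi$. For the first, put
$$\kappa_1=\frac{2\nu}{\theta(r-1)},\qquad\kappa_2=1+\frac2\theta .$$
Then $\kappa_1+\kappa_2=\kappa$ and $\Lambda^\kappa=\delta^{\kappa_1}\eta^{2/\theta}$. Choose $t_0=\kappa_1t/\kappa$ and $T=\kappa_2t/\kappa$. By (3),
$$\ell(t_0)^{2\nu/\theta}\le\Big(\frac{\theta\kappa}{\delta\nu t}\Big)^{\kappa_1}.$$
Substituting in (7) gives
$$m^2T\le\frac\theta{\theta+2}\Big(\frac2{\theta+2}\Big)^{2/\theta}B\Big(\frac\kappa{\Lambda t}\Big)^\kappa\le e^{-\gamma t}K(t).$$
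This proves (a).

(b) By (a), $\operatorname{osc}(P_\tau f)\le D(K(\tau))\operatorname{osc}f$, and $D(K(\tau))<1$. So $P_\tau$ acts as a strict contraction on probability measures in total variation, and has a unique fixed point $\mu$. Each $\mu P_s$ is also a fixed point. Hence $\mu$ is the unique invariant probability measure.

Integrating the Harnack inequality with $k=2$ against $\mu(dx)$ gives $\|P_tf\|_\infty^2\le e^{K(t)}\mu(f^2)$. This extends to all $f\in L^2(\mu)$ by monotone convergence.

Now let $\mu(f)=0$, $t\ge1$ and $n=\lfloor(t-1)/\tau\rfloor$. Then
$$\|P_tf\|_\infty^2\le(\operatorname{osc}P_tf)^2\le e^{-\lambda(\tau)n\tau}(\operatorname{osc}P_1f)^2\le4e^{K(1)-\lambda(\tau)(t-1-\tau)}\mu(f^2).$$

(c) We have $D(x)^2\le x/(2\pi)$. For $\tau=(e\kappa/\Lambda)(B/(2\pi))^{1/\kappa}$ we get $K(\tau)=2\pi e^{\gamma\tau-\kappa}$. Hence $\lambda(\tau)\ge\kappa/\tau-\gamma$, which is the first bound.

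For the second, $(x+u)^2/2\le x^2+u^2$ gives
$$1-\Phi(x)\ge\frac{e^{-x^2}}{\sqrt{2\pi}}\int_0^\infty e^{-u^2}du\ge\frac14e^{-x^2}.$$
Therefore
$$\lambda(\tau)\ge\frac2\tau\big(1-D(K(\tau))\big)\ge\frac1\tau e^{-K(\tau)/4}.$$
For $\gamma>0$ take $\tau=\kappa/\gamma$, so that $K(\tau)=B(e\gamma/\Lambda)^\kappa$. ∎

### Proof of Theorem 3

Let $g(t)$ be the supremum of $\operatorname{osc}P_tf$ over bounded $f$ with $\operatorname{Lip}(f)\le1$. It is nonincreasing. By (3), $\operatorname{Lip}(P_tf)\le\operatorname{Lip}(f)$ and $g(t)\le Ct^{-1/(r-1)}$.

For such $f$ we have $|P_{t+s}f(0)-P_tf(0)|\le g(t)$. So the laws $P_t(0,\cdot)$ are Cauchy in the bounded-Lipschitz metric, which is complete. Their limit $\mu$ is invariant by the Feller property. It is the only invariant probability measure because $g(t)\to0$. It remains to show that $g(t)\le Ct^{-\omega}$.

Let $\theta<r-1$. Then $r/(\theta+1)>1$, and integrating the equation for $\rho$ gives
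$$\rho(T)\le C\,(m^\theta T^{\theta+1})^{-1/(r-1-\theta)},$$
uniformly in $\rho(0)$. Fix $\Psi>0$ with $D(\Psi)\le2^{-\omega-1}$. Apply (4) to the function $P_tf$, with $t_0=0$, $T=t$ and $m=\sqrt{\Psi/t}$. This yields
$$g(2t)\le2^{-\omega-1}g(t)+C't^{-\omega}.$$
Equivalently, $(2t)^\omega g(2t)\le\frac12t^\omega g(t)+2^\omega C'$. So $t^\omega g(t)$ is bounded along $t=2^n$, and by monotonicity on all of $[1,\infty)$.

Finally,
$$\max\{\delta,\eta a^\theta\}=\delta\max\{1,(qa)^\theta\}\ge\delta\max\{1,(qa)^{\theta'}\},\qquad 0<\theta'\le\theta. \tag{8}$$
So (H) for $\theta$ implies (H) for each smaller $\theta'$, with a different $\eta$. When $\theta=r-1$, take $\theta'$ close to $r-1$. ∎

## 5. Proof of Theorem 2

Put $\chi=\delta q^{r-1}=\Lambda^{(r+1)/2}$. By (W) and (8) with $\theta'=r-1$,
$$2\langle b(u)-b(v),z\rangle\le-\chi\|z\|_Q^{r-1}|z|^2. \tag{9}$$
Let $\beta=\frac{r+1}{2r}\in(0,1)$, and for $h\ge0$ define
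$$c(h)=\beta\inf_{U>0}\Big[\frac\chi2U^{r-1}+\frac{2(1-\beta)}{U^2+h^2}\Big].$$
Then $c(h)\to c:=c(0)$ as $h\downarrow0$. Indeed, $U^2+h^2\le(1+h)U^2$ for $U\ge\sqrt h$, while the bracket tends to infinity uniformly on $U\le\sqrt h$.

For $h=0$ the minimum is attained at $U^{r+1}=4/(r\chi)$. This gives
$$2c=(1+1/r)^2(r/4)^{2/(r+1)}\Lambda .$$
We have $2c>\Lambda$ because $(r+1)(1+1/r)^r>4$.

**Step 1: contraction of the $\beta$-Hölder seminorm.** We show that
$$[P_tf]_\beta\le e^{-ct}[f]_\beta \tag{10}$$
for bounded $\beta$-Hölder functions $f$.

Fix $h,\varepsilon,\tau\in(0,1)$. Let $J=(QQ^*+\varepsilon)^{-1}$ and $\widetilde E=E\oplus H\oplus\mathbb R$. Define
$$N(z)^2=\langle z,Jz\rangle+h^2,\qquad n(z)=\frac{(Q^*Jz,\ \sqrt\varepsilon Jz,\ h)}{N(z)}\in\widetilde E .$$
Since $|Q^*Jz|^2+\varepsilon|Jz|^2=\langle z,Jz\rangle$, the vector $n(z)$ has length one. It is globally Lipschitz in $z$, being the normalization of a continuous affine map whose values have length at least $h$.

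If $z=Qw$, then $\langle z,Jz\rangle=\langle w,Q^*Jz\rangle\le|w|\langle z,Jz\rangle^{1/2}$. Hence
$$h^2\le N(z)^2\le\|z\|_Q^2+h^2. \tag{11}$$

Let $\widetilde Q$ be $Q$ composed with the projection $\widetilde E\to E$, and let $\widetilde W$ be a cylindrical Brownian motion on $\widetilde E$. With $Z=X-Y$ and $(X_0,Y_0)=(x,y)$, solve
$$dX=b(X)\,dt+\widetilde Q\,d\widetilde W,\qquad dY=b(Y)\,dt+\widetilde Q\big(I-2n(Z)\otimes n(Z)\big)\,d\widetilde W.$$
The second diffusion coefficient is bounded and Lipschitz in Hilbert–Schmidt norm. The operator $I-2n\otimes n$ is orthogonal. By Lévy's characterization and uniqueness in law, $X$ and $Y$ have the laws of solutions of (1).

The martingale part of $Z$ is $\int2v(Z)\,d\overline W$. Here $\overline W=\int\langle n(Z),d\widetilde W\rangle$ is a real Brownian motion, and
$$v(z)=\widetilde Qn(z)=\frac{z-\varepsilon Jz}{N(z)},\qquad|v(z)|\le\|Q\|,\qquad\Big|v(z)-\frac z{N(z)}\Big|\le\sqrt\varepsilon . \tag{12}$$

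Let $\varphi(z)=(|z|^2+\tau^2)^{\beta/2}$, which has bounded first and second derivatives. Put $j=|z|^2/(|z|^2+\tau^2)$. Then $\varphi\,(1-j)\le\tau^\beta$, and
$$\nabla^2\varphi(z)[z,z]=-\beta(1-\beta)\varphi j+\beta(2-\beta)\varphi j(1-j)\le-\beta(1-\beta)\varphi j+\tau^\beta .$$
Apply Itô's formula to $|Z|^2$, and then to $\varphi$ as a function of $|Z|^2$. The drift of $\varphi(Z)$ is
$$\frac{\beta\varphi}{|Z|^2+\tau^2}\langle b(X)-b(Y),Z\rangle+2\nabla^2\varphi(Z)[v(Z),v(Z)].$$
By (9), (11) and (12), with $U=\|Z\|_Q$, this is at most
$$-\beta\varphi j\Big[\frac\chi2U^{r-1}+\frac{2(1-\beta)}{U^2+h^2}\Big]+\frac{2\tau^\beta}{h^2}+C_\tau\sqrt\varepsilon\ \le\ -c(h)\varphi+\mathcal R,$$
where
$$\mathcal R=\big(c(h)+2h^{-2}\big)\tau^\beta+C_\tau\sqrt\varepsilon$$
and $C_\tau$ does not depend on $\varepsilon$. The martingale part of $\varphi(Z)$ has a bounded integrand. Consequently,
$$|P_tf(x)-P_tf(y)|\le[f]_\beta\,\mathbb E\varphi(Z_t)\le[f]_\beta\big(e^{-c(h)t}\varphi(x-y)+t\mathcal R\big).$$
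Let $\varepsilon\downarrow0$, then $\tau\downarrow0$, then $h\downarrow0$. This proves (10).

**Step 2: transfer to $L^2$ without loss of rate.** Theorem 1 applies, so $\mu$ exists and $\|P_1f\|_\infty^2\le e^{K(1)}\mu(f^2)$. Let $L_0^2$ be the complex mean-zero subspace of $L^2(\mu)$, and let $(f_i)$ be an orthonormal basis of it. The bound on the functional $f\mapsto P_1f(x)$ gives $\sum_i|P_1f_i(x)|^2\le e^{K(1)}$ for each $x$. Integrating in $x$ shows that $\mathcal S=e^cP_1$ is Hilbert–Schmidt on $L^2_0$, hence compact.

Let $\mathcal D\subset L_0^2$ be the dense subspace of bounded $\beta$-Hölder functions. For real $f\in\mathcal D$, (3) and (10) give
$$\operatorname{osc}(P_{t+1}f)\le C[P_tf]_\beta\le Ce^{-ct}[f]_\beta.$$
So $\sup_n\|\mathcal S^nf\|_{L^2}<\infty$ for every $f\in\mathcal D$.

Let $\Pi$ be the Riesz projection for the part of the spectrum of $\mathcal S$ of modulus at least $1$. It has finite rank, so $\Pi\mathcal D=\operatorname{Ran}\Pi$. Since $\mathcal S^n\Pi f=\Pi\mathcal S^nf$, the powers of $\mathcal S$ are bounded on $\operatorname{Ran}\Pi$. On $\operatorname{Ker}\Pi$ the spectral radius is less than $1$. Hence $\sup_n\|\mathcal S^n\|<\infty$.

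By $L^2$-contractivity, $\|P_t\|_{L_0^2\to L_0^2}\le Ce^{-ct}$ for all $t\ge0$. Writing $P_t=P_1P_{t-1}$ now gives (UE) with $\lambda=2c$. ∎

## 6. The porous medium and $p$-Laplace equations

### Proof of Corollary 4

Hemicontinuity, coercivity and growth are standard for both equations [LR, §4.1]. The term $\gamma u/2$ is absorbed because $r>1$. We use the standard inequality
$$(x^{[r]}-y^{[r]})\cdot(x-y)\ge2^{1-r}|x-y|^{r+1},\qquad x,y\in\mathbb R^n. \tag{13}$$
The quantity $|A^{1/2}z|_H$ equals $\|z\|_{L^2}$ for the porous medium equation and $\|\nabla z\|_{L^2}$ for the $p$-Laplace equation. In both cases, (13) and Hölder's inequality give
$$2\langle b(u)-b(v),z\rangle\le\gamma|z|^2-c_0|A^{1/2}z|^{r+1},\qquad c_0=2^{2-r}|\mathcal O|^{(1-r)/2}.$$
Hölder's inequality in the eigenbasis of $A$ gives
$$|z|^{1+\alpha}\le|A^{1/2}z|^\alpha\,|A^{-\alpha/2}z|\le\sigma^{-1}|A^{1/2}z|^\alpha\,|Q^*z|.$$
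Together with the Poincaré inequality, this yields
$$|A^{1/2}z|\ge|z|\max\big\{\lambda_1^{1/2},\ (\sigma a(z))^{1/\alpha}\big\}.$$
Thus (H) holds with
$$\theta=\frac{r+1}\alpha,\qquad\delta=c_0\lambda_1^{(r+1)/2},\qquad\eta=c_0\sigma^\theta.$$
Here $q=\sigma\lambda_1^{-\alpha/2}$ and $\nu/\theta=1-\alpha/\kappa$. Both assertions follow. ∎

The next proposition shows that no choice of noise brings these equations within the scope of (W) when $d\ge2$.

**Proposition 7.** *Let $d\ge2$. For either equation, there is no Hilbert–Schmidt operator $Q$ with $V\subset\operatorname{Ran}Q$. In particular,* (W) *fails for all $Q,\theta,\gamma,\delta,\eta$.*

*Proof.* Suppose $V\subset\operatorname{Ran}Q$. By the closed graph theorem, the map sending $z\in V$ to its preimage in $(\operatorname{Ker}Q)^\perp$ is bounded. Hence
$$|\langle h,z\rangle_H|\le C|Q^*h|\,\|z\|_V,\qquad h\in H,\ z\in V.$$
Let $\phi_k$, $k\in\mathbb N^d$, be the $L^2$-normalized product-sine Dirichlet eigenfunctions of a cube in $\mathcal O$, extended by zero. They are orthogonal in both $L^2$ and $H_0^1$. They satisfy $\|\phi_k\|_{L^\infty}\le C$ and $\|\nabla\phi_k\|_{L^\infty}\le C|k|$.

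Take $z=\phi_k$. For the $p$-Laplace equation take $h_k=\phi_k$. For the porous medium equation take $h_k=A\phi_k/\|\nabla\phi_k\|_{L^2}$, so that $\langle h_k,\phi_k\rangle_H=\|\nabla\phi_k\|_{L^2}^{-1}$.

In both cases $(h_k)$ is orthonormal in $H$, and $|Q^*h_k|\ge c/|k|$. Therefore $\|Q\|_{HS}^2\ge c^2\sum_{k\in\mathbb N^d}|k|^{-2}=\infty$, a contradiction. ∎

## 7. Proof of Proposition 5

**(a)** Fix $0<\theta\le r-1$. Let $H=E=\ell^2$ and $Q=\operatorname{diag}(2^{-i})_{i\ge1}$. Define $V$ and $b$ by
$$\|v\|_V^{r+1}=\sum_i2^{i\theta}|v_i|^{r+1},\qquad b(v)_i=-2^{i\theta}v_i^{[r]}.$$
For every $z\in V$,
$$|z_i|\le\min\big\{2^i|Qz|,\ 2^{-i\theta/(r+1)}\|z\|_V\big\}.$$
The second bound gives $|z|\le C\|z\|_V$, and the standing assumptions follow. Summing the geometric series on each side of the index where the two bounds cross gives
$$|z|^{r+1+\theta}\le C|Qz|^\theta\|z\|_V^{r+1}.$$
By (13), $2\langle b(u)-b(v),z\rangle\le-2^{2-r}\|z\|_V^{r+1}$. So (H) holds with $\gamma=0$.

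The coordinates of the solution have the form $X^i_t=l_i\,\xi^i_{k_it}$, where
$$l_i=2^{-i(\theta+2)/(r+1)},\qquad k_i=2^{-2i(r-1-\theta)/(r+1)}.$$
Here the $\xi^i$ are independent solutions of the scalar equation $d\xi=-\xi^{[r]}dt+d\overline W$.

Let $F_t(x)=\mathbb E\arctan\xi_t^x$ for this scalar equation. Its drift is locally Lipschitz, so solutions driven by the same noise remain strictly ordered. Hence $F_t(1)>F_t(0)$ for all $t$.

Suppose $\theta=r-1$, so that $k_i=1$. Put $y=(l_i)\in H$. By the strong law of large numbers, $n^{-1}\sum_{i\le n}\arctan(X_t^i/l_i)$ converges almost surely. The limit is $F_t(1)$ if $X_0=y$, and $F_t(0)$ if $X_0=0$. Thus $P_t(y,\cdot)$ and $P_t(0,\cdot)$ are mutually singular for every $t$, and (UE) fails on indicator functions. By (8), this same equation satisfies (H) for every smaller $\theta$.

Suppose instead $\theta<r-1$, so that $l_i=k_i^\omega$ and $k_i\to0$. The function $f_i(x)=l_i\arctan(x_i/l_i)$ is $1$-Lipschitz. At time $t=1/k_i$, with $e_i$ the $i$-th unit vector,
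$$P_tf_i(l_ie_i)-P_tf_i(0)=\big(F_1(1)-F_1(0)\big)\,t^{-\omega}.$$
So $\omega$ cannot be increased.

**(b) and (c).** Take $V=H=E=\mathbb R$, $Q=q$ and
$$b(x)=\frac\gamma2x-2^{r-2}\delta x^{[r]}.$$
Since $\eta q^{-\theta}=\delta$, (13) shows that (W) holds. This diffusion is reversible, with
$$\mu(dx)\propto\exp\Big[\frac1{q^2}\Big(\frac{\gamma x^2}2-\frac{2^{r-1}\delta|x|^{r+1}}{r+1}\Big)\Big]dx.$$
By the spectral theorem, (UE) forces its spectral gap to be at least $\lambda/2$. Hence, for nonconstant Lipschitz $f$,
$$\lambda\le\frac{q^2\mu(|f'|^2)}{\operatorname{Var}_\mu(f)}. \tag{14}$$

For $\gamma=0$, take $f(x)=x$ and put $u=1/(r+1)$. Then $\operatorname{Var}_\mu(f)=L^2\Gamma(3u)/\Gamma(u)$, where $L^{r+1}=(r+1)q^2/(2^{r-1}\delta)$. So (14) gives $\lambda\le C(r)\Lambda$, with
$$C(r)=12\Big(\frac u4\Big)^{2u}\frac{\Gamma(1+u)}{\Gamma(1+3u)}.$$
Since $(\log\Gamma)'\ge-1$ on $[1,\infty)$, we have $C(r)\le12(eu/4)^{2u}\le12$. At $u=1/2$ the formula gives $1$. This proves (b).

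For $\gamma>0$, substitute $x=\frac12(\gamma/\delta)^{1/(r-1)}y$ and put $M=\frac14(\gamma/\Lambda)^\kappa$. The density of $y$ is proportional to
$$\exp\Big[M\Big(\frac{y^2}2-\frac{|y|^{r+1}}{r+1}\Big)\Big].$$
The function in parentheses attains its maximum $1/(2\kappa)$ exactly at $y=\pm1$.

Fix $\varepsilon\in(0,1)$ and take $f=\max\{-1,\min\{1,y/\varepsilon\}\}$. As $M\to\infty$, Laplace's method gives $\operatorname{Var}_\mu(f)\to1$ and
$$q^2\mu(|f'|^2)=\frac{\gamma}{M\varepsilon^2}\,\mu(|y|\le\varepsilon)\le\gamma\exp\Big[-M\Big(\frac1{2\kappa}-\frac{\varepsilon^2}2-o(1)\Big)\Big].$$
Since $\varepsilon$ is arbitrary, (14) proves (c). ∎

## References

- **[ATW]** M. Arnaudon, A. Thalmaier, F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, *Bull. Sci. Math.* 130 (2006), 223–233.
- **[BT]** G. Barrera, J. M. Tölle, Mixing times for the stochastic $p$-Laplace equation, arXiv:2602.00853 (2026).
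- **[CW]** M.-F. Chen, F.-Y. Wang, Estimation of spectral gap for elliptic operators, *Trans. Amer. Math. Soc.* 349 (1997), 1239–1267.
- **[DRRW]** G. Da Prato, M. Röckner, B. L. Rozovskii, F.-Y. Wang, Strong solutions of stochastic generalized porous media equations: existence, uniqueness, and ergodicity, *Comm. Partial Differential Equations* 31 (2006), 277–291.
- **[E]** A. Eberle, Reflection couplings and contraction rates for diffusions, *Probab. Theory Related Fields* 166 (2016), 851–886.
- **[KR]** N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations, *Itogi Nauki i Tekhniki, Sovrem. Probl. Mat.* 14 (1979), 71–146.
- **[L]** W. Liu, Harnack inequality and applications for stochastic evolution equations with monotone drifts, *J. Evol. Equ.* 9 (2009), 747–770.
- **[LR]** W. Liu, M. Röckner, *Stochastic Partial Differential Equations: An Introduction*, Springer, 2015.
- **[LRo]** T. Lindvall, L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, *Ann. Probab.* 14 (1986), 860–872.
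- **[LX]** Z. Liu, S. Xiang, Asymptotic strong Feller and weak observability inequality, arXiv:2607.17177 (2026).
- **[W1]** F.-Y. Wang, Exponential convergence of non-linear monotone SPDEs, arXiv:1310.7997.
- **[W2]** F.-Y. Wang, Harnack inequality and applications for stochastic generalized porous media equations, *Ann. Probab.* 35 (2007), 1333–1350.
- **[W3]** F.-Y. Wang, Asymptotic couplings by reflection and applications for non-linear monotone SPDEs, arXiv:1407.3522.
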